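\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Wc}{\mathcal{W}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }
{\hfill$\blacksquare$\par\medskip}

\title{An Elementary Proof of the Secrecy Capacity\\ of the MIMO Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secrecy capacity of the Gaussian MIMO wiretap channel is the largest
difference, over Gaussian inputs, between the mutual informations of the
legitimate receiver and of the eavesdropper. We give a short proof of this
theorem for arbitrary channel matrices. The converse applies directly to a
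code of finite length. It uses one diagonalization, data processing, and
the maximum entropy property of a scalar Gaussian variable. It needs no
optimality conditions, no extremal entropy inequality, no single-letter
capacity formula and no approximation of the channel.
\end{abstract}

\section{Introduction}

A radio signal reaches every antenna within range, whether or not that
antenna is meant to receive it. Wyner's wiretap channel \cite{Wyner}
measures how much information can nevertheless be kept confidential. With
several antennas at each terminal, the eavesdropper may hear some
directions better than the legitimate receiver and others worse. The
channel is then not degraded, and this is what makes the converse
difficult. The purpose of this paper is to show that the difficulty can be
handled in about a page.

\subsection{Information theoretic secrecy}

A transmitter (Alice) holds a message $W$, uniform on a finite set $\Wc$.
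A code of length $N$ maps $W$, possibly at random, to channel inputs
$X^N=(X_1,\ldots,X_N)$. The legitimate receiver (Bob) observes $Y^N$ and
decodes $W$ with error probability $P_e$. The eavesdropper (Eve) observes
$Z^N$. Logarithms are in base $2$, $H$ denotes entropy and $h$ denotes
differential entropy.

\begin{definition}
The {\em equivocation rate} of a code is $R_e=\frac1N H(W|Z^N)$.
\end{definition}

\begin{definition}
A secrecy rate $R_s$ is {\em achievable} if there are codes of length
$N\to\infty$, satisfying the power constraint, for which
\[
\tfrac1N\log|\Wc|\to R_s,\qquad P_e\to0,\qquad R_e\to R_s.
\]
The {\em secrecy capacity} $C_S$ is the supremum of the achievable secrecy
rates.
\end{definition}

\subsection{Previous work}

Wyner \cite{Wyner} solved the degraded discrete channel, Csisz\'ar and
K\"orner \cite{CK} the general discrete channel, and Leung-Yan-Cheong and
Hellman \cite{LH} the scalar Gaussian channel. The rate achieved by
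Gaussian inputs with several antennas appears in Li et al.\ \cite{Li}.

Oggier and Hassibi \cite{OH} and Khisti and Wornell \cite{KW2}
independently proved that this rate is optimal. Both give Eve's output to
Bob, and then study a saddle point over the input covariance and the
correlation of the two noises. In \cite{OH} this leads to an algebraic
Riccati equation.

Liu and Shamai \cite{LS} found a shorter proof by channel enhancement.
From the Karush--Kuhn--Tucker (KKT) conditions of the Gaussian
optimization, they construct a better channel for Bob, with respect to
which Eve is degraded. They then use the single-letter capacity of a
degraded channel and an extremal entropy inequality. The argument is
carried out for invertible channel matrices under a covariance constraint,
and other channels are reached by a limit.

The work closest to ours is that of Bustin et al.\ \cite{BLPS}. They
obtain the enhanced channel explicitly from a generalized eigenvalue
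problem, and evaluate it through the derivative relation between mutual
information and minimum mean-square error (I--MMSE). This gives a closed
form for the capacity under a covariance constraint, extended to general
channel matrices in \cite{LLPS}. Khina et al.\ \cite{KKK} rederive the
closed form by linear algebra and calculus, but take the capacity theorem
itself as given.

We borrow from these works as follows. The eigenvalues $\lambda_i$ and the
matrix $K'$ of Section~\ref{sec:conv} are those of \cite{BLPS}, and the
receiver with which we compare Bob is a form of their enhanced receiver.
Bounding a conditional entropy by subtracting a linear estimate is a
standard device, used for this channel by Khisti and Wornell
\cite{KW1,KW2}.

Our contribution is to build the enhanced receiver out of Eve's own output
and a few extra scalar antennas, chosen from the covariance of the code at
hand. Subtracting a linear function of Eve's output from the $i$th extra
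antenna leaves a signal of power at most $\lambda_i$. This one
computation, (\ref{eq:residual})--(\ref{eq:power}) below, replaces both
the single-letter capacity formula and the extremal inequality or I--MMSE
integral. Neither the channel matrices nor their Gram matrices are
inverted, so no limit is needed. Nothing is optimized, so there are no KKT
conditions and no saddle point.

\subsection{The MIMO wiretap channel}

Alice, Bob and Eve have $n$, $n_M$ and $n_E$ antennas. At time
$k=1,\ldots,N$,
\begin{align*}
Y_k&=H_MX_k+V_{M,k},\\
Z_k&=H_EX_k+V_{E,k}.
\end{align*}
We write $\CN(0,K)$ for the circularly symmetric complex Gaussian law with
covariance $K$. The assumptions are these:
\begin{itemize}
\item $H_M$ and $H_E$ are fixed complex matrices of sizes $n_M\times n$
and $n_E\times n$, known to all. Their ranks are arbitrary.
\item The noise vectors are $\CN(0,\id)$, independent of each other and of
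$(W,X^N)$.
\item For a given $P>0$, the input satisfies
\[
\Tr(K_X)\leq P,\qquad\text{where}\quad
K_X=\frac1N\sum_{k=1}^N\E[X_kX_k^*].
\]
The means $\E X_k$ can be subtracted without changing $P_e$ or $R_e$, so
it does not matter whether $K_X$ is read as a second moment or as a
covariance.
\end{itemize}
For $K\succeq\zero$, put
\[
f(K)=\log\det(\id+H_MKH_M^*)-\log\det(\id+H_EKH_E^*).
\]

\begin{theor}\label{th:main}
The MIMO wiretap channel has secrecy capacity
\begin{equation}\label{eq:main}
C_S=\max_{K\succeq\zero,\ \Tr(K)\leq P}f(K).
\end{equation}
The capacity is the same if codes must satisfy $\Tr(K_X)=P$. The maximum
is attained with $\Tr(K)=P$ unless $H_E^*H_E\succ H_M^*H_M$, in which case
$C_S=0$.
\end{theor}

In \cite{OH} the theorem is stated for channel matrices of full column
rank and with $\Tr(K)=P$. The last two sentences of Theorem~\ref{th:main}
give that form. The exception is necessary: if $H_E^*H_E\succ H_M^*H_M$,
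then $f$ is negative on $\Tr(K)=P$, while the capacity is zero, as
\cite{OH} also observe.

Section~\ref{sec:achiev} proves the achievability of (\ref{eq:main}) and
Section~\ref{sec:conv} proves the converse. The two sections can be read
independently. The Appendix treats the equality constraint.

\section{On the Achievability}\label{sec:achiev}

This direction is well known, and we include a proof for completeness. The
code is Wyner's, and the estimate of the leakage follows Hayashi
\cite{Hayashi} and Hou and Kramer \cite{HK}. We quote only Shannon's
random coding theorem \cite{Gallager}: on a memoryless channel, if all
codeword symbols are drawn independently from the law of $X$ and the rate
tends to a value below $I(X;Y)$, then the expected error probability of
maximum likelihood decoding tends to zero.

\begin{prop}\label{prop:achiev}
Every rate $R_s$ with $0<R_s<\max_{K\succeq\zero,\,\Tr(K)\leq P}f(K)$ is
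achievable, even with $I(W;Z^N)\to0$.
\end{prop}
\begin{proof}
By continuity there is $K$ with $\Tr(K)<P$ and $f(K)>R_s$. For
$X\sim\CN(0,K)$ we have $f(K)=I(X;Y)-I(X;Z)$, so we can pick $R'$ with
\[
I(X;Z)<R'<I(X;Y)-R_s.
\]
Let $|\Wc|=\lceil2^{NR_s}\rceil$ and $L=\lceil2^{NR'}\rceil$. Draw
codewords $X^N(w,\ell)$, for $w\in\Wc$ and $1\leq\ell\leq L$, with
independent $\CN(0,K)$ symbols. To send $w$, Alice chooses $\ell$
uniformly and transmits $X^N(w,\ell)$. By the random coding theorem, Bob
recovers $(w,\ell)$ with vanishing expected error probability. By the law
of large numbers, the codebook meets the power constraint with probability
tending to one.

Let $p(z|x)$ be the density of Eve's channel and $q(z)$ her output density
for the input $\CN(0,K)$. Put
$r(x^N,z^N)=\prod_k p(z_k|x_k)/q(z_k)$. For a fixed codebook,
nonnegativity of the divergence between the law of $Z^N$ and $q^{\otimes N}$
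gives
\[
I(W;Z^N)\leq\E\log\Big(\frac1L\sum_{\ell=1}^L r(X^N(W,\ell),Z^N)\Big).
\]
Now average over the codebook. Given the transmitted codeword $X^N$ and
the output $Z^N$, each of the other $L-1$ terms of the sum has mean one.
Jensen's inequality, followed by $\ln(1+x)\leq x^\rho/\rho$ for
$0<\rho\leq1$, bounds the expected leakage by
\[
\E\log\Big(1+\frac{r(X^N,Z^N)}{L}\Big)
\leq\frac{\log e}{\rho}\big(2^{-\rho R'}\varphi(\rho)\big)^N,
\qquad
\varphi(\rho)=\E\Big[\Big(\frac{p(Z|X)}{q(Z)}\Big)^{\rho}\Big].
\]
The variable $\log(p(Z|X)/q(Z))$ is a constant plus a quadratic form in
Gaussian variables. Hence $\varphi$ is finite and differentiable near $0$,
and $\log\varphi(\rho)=\rho I(X;Z)+o(\rho)$. Since $R'>I(X;Z)$, the bound
tends to zero for a small fixed $\rho$. By Markov's inequality, some
sequence of codebooks meets the power constraint and has both $P_e\to0$
and $I(W;Z^N)\to0$.
\end{proof}

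\section{Proof of the Converse}\label{sec:conv}

We prove the following bound, valid at every length. Letting $N\to\infty$
in it gives the converse part of (\ref{eq:main}).

\begin{theor}\label{th:conv}
Every code of length $N$ with $\Tr(K_X)\leq P$ satisfies
\[
R_e\leq\max_{K\succeq\zero,\ \Tr(K)\leq P}f(K)+\frac{1+P_e\log|\Wc|}{N}.
\]
\end{theor}

There are three steps. In subsection~\ref{sec:step1} we choose $m$ extra
antennas which, added to Eve's, receive every input at least as strongly
as Bob does. In subsection~\ref{sec:step2} we show that the $i$th of them
is worth at most $\log\lambda_i$ bits per channel use. In
subsection~\ref{sec:step3} we write the sum of these numbers as $f(K')$
with $K'\preceq K_X$.

\subsection{Diagonalization and choice of the extra antennas}
\label{sec:step1}

For a matrix $K\succeq\zero$, set
\[
G_M=H_MK^{1/2},\quad G_E=H_EK^{1/2},\quad
S_M=\id+G_M^*G_M,\quad S_E=\id+G_E^*G_E.
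\]
Take an orthonormal basis of eigenvectors of $S_E^{-1/2}S_MS_E^{-1/2}$ and
multiply it by $S_E^{-1/2}$. This gives a basis $t_1,\ldots,t_n$ of
$\CC^n$ and numbers $\lambda_i>0$ with
\begin{equation}\label{eq:basis}
t_i^*S_Et_j=\delta_{ij},\qquad t_i^*S_Mt_j=\lambda_i\delta_{ij}.
\end{equation}
Number them so that $\lambda_i>1$ exactly when $i\leq m$. (If $m=0$, the
objects indexed by $i\leq m$ below are empty.) The extra antennas are the
rows of the $m\times n$ matrix $F$ whose $i$th row is
\[
\sqrt{\lambda_i-1}\;t_i^*S_E.
\]
Any $u\in\CC^n$ can be written $u=\sum_ic_it_i$ with $c_i=t_i^*S_Eu$.
Therefore
\begin{equation}\label{eq:dom}
\|G_Mu\|^2-\|G_Eu\|^2=u^*(S_M-S_E)u
=\sum_{i=1}^n(\lambda_i-1)|c_i|^2\leq\|Fu\|^2.
\end{equation}

\subsection{Bound on $I(W;Y^N)-I(W;Z^N)$}\label{sec:step2}

\begin{prop}\label{prop:bound}
For any code, with $m$ and the $\lambda_i$ defined from $K=K_X$,
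\[
I(W;Y^N)-I(W;Z^N)\leq N\sum_{i=1}^m\log\lambda_i.
\]
\end{prop}
\begin{proof}
If $Kv=0$, then $\sum_k\E|v^*X_k|^2=0$. So each $X_k$ lies almost surely
in the range of $K$. Applying the pseudo-inverse of $K^{1/2}$ to $X_k$, we
get vectors $U_k$ with
\begin{equation}\label{eq:white}
X_k=K^{1/2}U_k,\qquad\frac1N\sum_{k=1}^N\E[U_kU_k^*]\preceq\id.
\end{equation}
Thus $Y_k=G_MU_k+V_{M,k}$ and $Z_k=G_EU_k+V_{E,k}$. Let the extra antennas
receive
\[
A_k=FU_k+V_{A,k},
\]
where the $V_{A,k}$ are new independent $\CN(0,\id_m)$ noises.

\medskip\noindent
{\em Bob can be simulated from $(Z^N,A^N)$.} We use Douglas's
factorization argument \cite{Douglas}. By (\ref{eq:dom}), the linear map
$(G_Eu,Fu)\mapsto G_Mu$ is well defined and does not increase norms.
Extend it by zero on the orthogonal complement of its domain. The result
is a matrix $\Phi$ with
\[
\Phi\begin{pmatrix}G_E\\F\end{pmatrix}=G_M,\qquad\Phi\Phi^*\preceq\id.
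\]
Apply $\Phi$ to $(Z_k,A_k)$ and add independent $\CN(0,\id-\Phi\Phi^*)$
noise. This produces $G_MU_k$ plus $\CN(0,\id)$ noise, which is Bob's
channel. Data processing gives $I(W;Y^N)\leq I(W;Z^N,A^N)$, and so
\begin{equation}\label{eq:chain}
I(W;Y^N)-I(W;Z^N)\leq I(W;A^N|Z^N)\leq h(A^N|Z^N)-Nm\log(\pi e).
\end{equation}
The last step holds because
$h(A^N|Z^N,W)\geq h(A^N|Z^N,W,U^N)=h(V_A^N)$. These differential entropies
are finite, since $A^N$ has finite power and contains the independent
noise $V_A^N$.

\medskip\noindent
{\em Given $Z^N$, the extra antennas carry little.} Subtract from the
$i$th entry of $A_k$ a linear function of $Z_k$. Since
$S_E-G_E^*G_E=\id$, what remains is
\begin{equation}\label{eq:residual}
\begin{split}
D_{k,i}&:=A_{k,i}-\sqrt{\lambda_i-1}\;t_i^*G_E^*Z_k\\
&\phantom{:}=\sqrt{\lambda_i-1}\,\big(t_i^*U_k-t_i^*G_E^*V_{E,k}\big)+V_{A,k,i}.
\end{split}
\end{equation}
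The three terms are independent and the noises are centered. By
(\ref{eq:white}), and since $\|t_i\|^2+\|G_Et_i\|^2=t_i^*S_Et_i=1$,
\begin{equation}\label{eq:power}
\frac1N\sum_{k=1}^N\E|D_{k,i}|^2
\leq(\lambda_i-1)\big(\|t_i\|^2+\|G_Et_i\|^2\big)+1=\lambda_i.
\end{equation}
A complex random variable $D$ satisfies $h(D)\leq\log(\pi e\,\E|D|^2)$
\cite{CT}. Together with the concavity of the logarithm, this yields
\[
h(A^N|Z^N)=h(D^N|Z^N)\leq\sum_{i=1}^m\sum_{k=1}^Nh(D_{k,i})
\leq N\sum_{i=1}^m\log(\pi e\lambda_i).
\]
Substituting in (\ref{eq:chain}) proves the proposition.
\end{proof}

\subsection{The converse meets the achievability}\label{sec:step3}

The bound just obtained is the value of $f$ at the matrix introduced in
\cite{BLPS}.

\begin{prop}\label{prop:match}
For every $K\succeq\zero$ there is $K'$ with $\zero\preceq K'\preceq K$
and $f(K')=\sum_{i=1}^m\log\lambda_i$.
\end{prop}
\begin{proof}
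If $m=0$, take $K'=\zero$. Otherwise put
\[
T=(t_1,\ldots,t_m),\qquad Q=T(T^*T)^{-1/2},\qquad K'=K^{1/2}QQ^*K^{1/2}.
\]
Since $Q^*Q=\id_m$, the matrix $QQ^*$ is an orthogonal projection, and
$\zero\preceq K'\preceq K$. The identity $\det(\id+BC)=\det(\id+CB)$ and
(\ref{eq:basis}) give
\begin{align*}
\det(\id+H_MK'H_M^*)&=\det(Q^*S_MQ)=\frac{\lambda_1\cdots\lambda_m}{\det(T^*T)},\\
\det(\id+H_EK'H_E^*)&=\det(Q^*S_EQ)=\frac{1}{\det(T^*T)}.
\end{align*}
Take the logarithm of the ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Apply Propositions~\ref{prop:bound} and~\ref{prop:match} with $K=K_X$.
With Fano's inequality, they give
\begin{align*}
NR_e&=H(W|Y^N)+I(W;Y^N)-I(W;Z^N)\\
&\leq1+P_e\log|\Wc|+Nf(K'),
\end{align*}
and $\Tr(K')\leq\Tr(K_X)\leq P$.
\end{proof}

Theorem~\ref{th:conv} and Proposition~\ref{prop:achiev} prove
(\ref{eq:main}). When the maximum is zero, only the converse is needed.

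\section{Conclusion}

Whatever code is used, Bob's output can be simulated from Eve's output and
$m$ extra antennas. The information that these antennas add is bounded by
a variance computation, and the bound equals the secrecy rate of a
Gaussian input with covariance $K'\preceq K_X$. The power constraint
enters only in the last line of the argument. The same converse therefore
holds for any compact set of allowed covariances which contains, with $K$,
every $K'$ such that $\zero\preceq K'\preceq K$. Per-antenna power
constraints and covariance constraints are examples.

\section*{Appendix}

We prove the last two sentences of Theorem~\ref{th:main}. They are not
used in the proof of (\ref{eq:main}).

\begin{prop}
\begin{enumerate}
\item Requiring $\Tr(K_X)=P$ does not change $C_S$.
\item If $H_E^*H_E\succ H_M^*H_M$, then $f(K)<0$ for all
$K\succeq\zero$ with $K\neq\zero$, and $C_S=0$.
\item Otherwise, the maximum in (\ref{eq:main}) is attained with
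$\Tr(K)=P$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Given a code of length $N$ with $\Tr(K_X)\leq P$, append one symbol
$\pm x$, where $\|x\|^2=(N+1)P-N\Tr(K_X)$ and the sign is uniform and
independent of everything else. The new code has power exactly $P$, and
the same $P_e$ and $H(W|Z^N)$. Its rates are multiplied by $N/(N+1)$,
which tends to one.

\smallskip
2. For every $K$ we have
\begin{equation}\label{eq:allsum}
f(K)=\log\det S_M-\log\det S_E=\sum_{i=1}^n\log\lambda_i.
\end{equation}
Under the hypothesis, $K\neq\zero$ implies $S_M\preceq S_E$ and
$S_M\neq S_E$. So every $\lambda_i$ is at most $1$ and one of them is
smaller. Hence $f(K)<0$, and the maximum in (\ref{eq:main}) is
$f(\zero)=0$.

\smallskip
3. There is now a unit vector $v$ with $\|H_Mv\|\geq\|H_Ev\|$, and thus
$f(Pvv^*)\geq0$. If the maximum is zero, $Pvv^*$ attains it. If the
maximum is positive, let $K$ attain it. By (\ref{eq:allsum}), $m\geq1$,
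and the matrix $K'$ of Proposition~\ref{prop:match} is also a maximizer.
Put $B_M=Q^*G_M^*G_MQ$ and $B_E=Q^*G_E^*G_EQ$. By (\ref{eq:basis}),
$B_M-B_E=Q^*(S_M-S_E)Q\succ\zero$. For $s>0$,
\[
f(sK')=\log\det(\id+sB_M)-\log\det(\id+sB_E),
\]
and therefore
\[
\frac{d}{ds}f(sK')=\frac{\log e}{s}
\Tr\big((\id+sB_E)^{-1}-(\id+sB_M)^{-1}\big)>0.
\]
If $\Tr(K')<P$, scaling $K'$ up would increase $f$. Hence $\Tr(K')=P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLPS}
R. Bustin, R. Liu, H. V. Poor, S. Shamai (Shitz), ``An MMSE approach to
the secrecy capacity of the MIMO Gaussian wiretap channel'', {\em EURASIP
J. on Wireless Communications and Networking}, article 370970, 2009.

\bibitem{CT}
T. M. Cover, J. A. Thomas, {\em Elements of Information Theory}, 2nd ed.,
Wiley, 2006.

\bibitem{CK}
I. Csisz\'ar, J. K\"orner, ``Broadcast channels with confidential
messages'', {\em IEEE Trans. on Information Theory}, vol. 24, 1978.

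\bibitem{Douglas}
R. G. Douglas, ``On majorization, factorization, and range inclusion of
operators on Hilbert space'', {\em Proc. Amer. Math. Soc.}, vol. 17, 1966.

\bibitem{Gallager}
R. G. Gallager, {\em Information Theory and Reliable Communication},
Wiley, 1968.

\bibitem{Hayashi}
M. Hayashi, ``Exponential decreasing rate of leaked information in
universal random privacy amplification'', {\em IEEE Trans. on Information
Theory}, vol. 57, 2011.

\bibitem{HK}
J. Hou, G. Kramer, ``Informational divergence approximations to product
distributions'', in {\em Proc. of Canadian Workshop on Information
Theory}, 2013.

\bibitem{KKK}
A. Khina, Y. Kochman, A. Khisti, ``The MIMO wiretap channel decomposed'',
arXiv:1509.01822.

\bibitem{KW1}
A. Khisti, G. W. Wornell, ``Secure transmission with multiple antennas I:
The MISOME wiretap channel'', {\em IEEE Trans. on Information Theory},
vol. 56, 2010.

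\bibitem{KW2}
A. Khisti, G. W. Wornell, ``Secure transmission with multiple antennas II:
The MIMOME wiretap channel'', {\em IEEE Trans. on Information Theory},
vol. 56, 2010; arXiv:1006.5879.

\bibitem{LH}
S. K. Leung-Yan-Cheong, M. E. Hellman, ``The Gaussian wire-tap channel'',
{\em IEEE Trans. on Information Theory}, vol. 24, 1978.

\bibitem{Li}
Z. Li, W. Trappe, R. Yates, ``Secret communication via multi-antenna
transmission'', in {\em Proc. of Conference on Information Sciences and
Systems}, 2007.

\bibitem{LLPS}
R. Liu, T. Liu, H. V. Poor, S. Shamai (Shitz), ``Multiple-input
multiple-output Gaussian broadcast channels with confidential messages'',
{\em IEEE Trans. on Information Theory}, vol. 56, 2010; arXiv:0903.3786.

\bibitem{LS}
T. Liu, S. Shamai (Shitz), ``A note on the secrecy capacity of the
multi-antenna wiretap channel'', arXiv:0710.4105; journal version in
{\em IEEE Trans. on Information Theory}, vol. 55, 2009.

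\bibitem{OH}
F. Oggier, B. Hassibi, ``The secrecy capacity of the MIMO wiretap
channel'', arXiv:0710.1920, 2007.

\bibitem{Wyner}
A. D. Wyner, ``The wire-tap channel'', {\em Bell Syst. Tech. J.},
vol. 54, 1975.

\end{thebibliography}
\end{document}
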